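# Planetary Bounds on Modified Cosmology from the Mass-to-Horizon Relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use planetary perihelia to constrain the cosmology derived from a generalized mass-to-horizon relation (MHR). Prasanthan, Gohar and Salzano found that its entropy exponent obeys $|m-1|\lesssim10^{-4}$ at fixed coupling $\gamma=1$, and $|m-1|\lesssim10^{-3}$ when $\gamma$ is free. We add the assumption that the underlying gravity theory has either a Birkhoff property or second-order metric field equations in spherical symmetry. The flat Friedmann equation then fixes the field of the Sun, and the perihelion advance measures $m$ independently of $\gamma$. For power-law entropies, the published supplementary precession of Mars gives $m-1=(-3.9\pm7.1)\times10^{-13}$, so $|m-1|<2\times10^{-12}$. This improves the cosmological limits by about eight orders of magnitude. When the entanglement correction is included, Mercury and Mars together give $|m-1|<10^{-10}$ and an amplitude $f_B<2.2\times10^{-12}$. The expansion rate since nucleosynthesis then agrees with $\Lambda$CDM to $10^{-8}$, and the reported relief of the Hubble tension disappears. An example with a preferred foliation shows that the added assumption cannot simply be dropped.

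## 1 Introduction

The Einstein equations can be read as a Clausius relation on local horizons [1], and the Friedmann equations follow from the same relation on the cosmological apparent horizon [2]. Changing the horizon entropy therefore changes the expansion of the universe. A broad family of such changes follows from the generalized MHR [3]. In units $c=\hbar=k_B=1$, it assigns to a horizon of radius $r_a$ the entropy

$$
S_G=2\pi\gamma\left[\frac{m}{m+1}\left(\frac{r_a}{\ell}\right)^{m+1}-m\beta\,\frac{\sigma-1}{\sigma}\left(\frac{r_a}{\ell}\right)^{\sigma}\right],\qquad \sigma=m+3-\alpha, \tag{1.1}
$$

where $\ell$ is the Planck length. Case I ($\beta=0$) contains the Tsallis–Cirto [4] and Barrow [5] entropies, with exponents $\delta=(m+1)/2$ and $\Delta=m-1$. Case II ($\beta=1$) adds a power-law entanglement correction [6].

Prasanthan, Gohar and Salzano derived the corresponding Friedmann equation [7]. They then fitted it to supernovae, cosmic chronometers, DESI DR2 and Planck distance priors [8], using the sign branch shown in Eq. (1.1). They obtained $|m-1|\lesssim10^{-4}$ for $\gamma=1$, and about $10^{-3}$ along the $m$–$\gamma$ degeneracy. Freeing $\gamma$ or the entanglement amplitude $f_B$ reduced the Hubble tension from $3.9\sigma$ to $1.2$–$2.6\sigma$, although the Bayesian evidence favored $\Lambda$CDM.

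A Friedmann equation also carries information about local gravity. Lue, Scoccimarro and Starkman [9] showed that, given Birkhoff's law, it determines the metric outside a spherical body, and they proposed orbital precession as a test of late-time modifications. Related correspondences appear in quantum-corrected collapse and quasi-topological gravity [10], and in covariant Hamiltonian gravity [11].

Here we apply this idea to horizon entropy. The correspondence itself belongs to the works just cited. Our contributions are the resulting bounds, a monotonicity argument that limits cancellation between the two terms of Eq. (1.1), and the consequence for the Hubble tension. All numbers follow analytically from published measurements; no new fit is performed.

Section 2 states the assumption and derives the solar field. Section 3 presents the data and relates them to the entropy. Section 4 gives the bounds and discusses their consequences and scope. We conclude in Sec. 5.

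## 2 Modified Gravity from Mass-to-Horizon Entropy

The flat Friedmann equation of Refs. [7, 8] is

$$
F(H^2)=\frac{8\pi G}{3}\rho+\frac{\Lambda}{3},\qquad F(H^2)=H^2W(H). \tag{2.1}
$$

With $\epsilon=\alpha-2$, the modification is

$$
W(H)=\frac{2m\gamma}{3-m}(\ell H)^{1-m}\,[1-b(H)],\qquad 
b(H)=\beta\,\frac{(3-m)(m-\epsilon)}{3-m+\epsilon}\,(\ell H)^{\epsilon}. \tag{2.2}
$$

The amplitude sampled in Ref. [8] is $f_B=b(H_0)/(3-m)$. We write $\psi$ for the argument of $F$. The derivative $F_\psi$ equals $dS_G/dS_{\rm BH}$ at $r_a=\psi^{-1/2}$, where $S_{\rm BH}$ is the Bekenstein–Hawking entropy. We work on the physical branch, where $F>0$ and $F_\psi>0$.

### 2.1 Assumption on the gravitational dynamics

Equation (2.1) describes only homogeneous universes. We suppose that it arises from a theory with minimally coupled matter that has **at least one** of the following properties.

**(G1) Birkhoff property.** The vacuum outside a spherical body is static. It coincides with the vacuum outside a comoving ball of suitable mass, cut from a flat dust universe and joined without a surface layer. The order of the field equations is unrestricted.

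**(G2) Second-order dynamics.** In spherical symmetry, the field equations follow from a local covariant action for the metric alone and are of second order.

General relativity has both properties. We now show that either one implies the exterior metric

$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-r^2\psi(r),\qquad F(\psi)=\frac{2GM}{r^3}+\frac{\Lambda}{3}. \tag{2.3}
$$

For any spherical metric with areal radius $r$, we define $\chi=(\nabla r)^2$ and $\psi=(1-\chi)/r^2$. In a flat Friedmann universe, $\psi=H^2$.

### 2.2 The exterior metric

**Derivation from (G1).** This is the argument of Ref. [9]. Write the exterior as $-N^2f\,dt^2+dr^2/f+r^2d\Omega^2$, and let the ball have radius $R\propto a$. The junction conditions make $\chi$ continuous, so $f(R)=1-H^2R^2$. Equation (2.1), with the constant $M=4\pi\rho R^3/3$, then gives the stated $f$ at every radius swept by the surface.

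The surface is geodesic on both sides. Hence $\dot R^2=\mathcal E^2/N^2-f$ for a constant $\mathcal E$. Since also $\dot R^2=H^2R^2=1-f$, the function $N$ is constant and can be absorbed into $t$.

**Derivation from (G2).** The most general equations of this type have the following components in the $t$–$r$ plane [12]:

$$
\mathcal B\,\nabla_a\nabla_b r-g_{ab}\left(\tfrac12\mathcal A+\mathcal B\,\Box r\right)+(\partial_\chi\mathcal A-\partial_r\mathcal B)\,\nabla_a r\nabla_b r=8\pi Gr^2T_{ab}. \tag{2.4}
$$

Here the derivatives are two-dimensional, and $\mathcal A$ and $\mathcal B$ are arbitrary functions of $(r,\chi)$.

In the comoving orthonormal frame of a flat Friedmann universe,

$$
\nabla_0r=Hr,\quad \nabla_1r=1,\quad \nabla_0\nabla_0r=(\dot H+H^2)r,\quad \nabla_1\nabla_1r=-H^2r,\quad \nabla_0\nabla_1r=0 .
$$

The $01$ component of Eq. (2.4), the $00$ component, and the sum of the $00$ and $11$ components give, respectively,

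$$
\partial_\chi\mathcal A=\partial_r\mathcal B,\qquad \tfrac12\mathcal A-\mathcal BH^2r=8\pi Gr^2\rho,\qquad \mathcal B\dot Hr=8\pi Gr^2(\rho+P).
$$

Equation (2.1) and energy conservation imply $F_\psi\dot H=-4\pi G(\rho+P)$. For $\rho+P>0$ we can therefore solve for both functions:

$$
\mathcal B=-2rF_\psi,\qquad \mathcal A=6r^2\left(F-\frac\Lambda3\right)-4r^2\psi F_\psi. \tag{2.5}
$$

A single cosmological solution thus fixes $\mathcal A$ and $\mathcal B$ for every $r$ and every value of $\psi$ attained by $H^2$.

Define $\mathcal M(r,\chi)$ by $2G\mathcal M=r^3(F-\Lambda/3)$. Then $\mathcal A=4G\,\partial_r\mathcal M$ and $\mathcal B=4G\,\partial_\chi\mathcal M$. Subtracting $g_{ab}$ times the trace from Eq. (2.4) gives

$$
\mathcal B\,\nabla_a\nabla_br+\tfrac12\mathcal A\,g_{ab}=8\pi Gr^2\,(T_{ab}-g_{ab}T^c{}_c). \tag{2.6}
$$

Contracting with $\nabla^br$ gives

$$
\nabla_a\mathcal M=4\pi r^2\,(T_{ab}-g_{ab}T^c{}_c)\nabla^br. \tag{2.7}
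$$

In vacuum, $\mathcal M$ is a constant $M$, and Eq. (2.6) makes $\nabla_a\nabla_br$ proportional to $g_{ab}$. The vector $\varepsilon^{ab}\nabla_br$ is then a Killing vector, orthogonal to $\nabla r$ and of squared norm $-\chi$. Taking it as $\partial_t$ gives Eq. (2.3).

Equation (2.5) also shows that spherical equations satisfying (G2) exist for every MHR entropy. Their embedding in four-dimensional actions is discussed in Ref. [13].

### 2.3 Consistency and range of validity

The black holes of Eq. (2.3) carry the entropy we started from. At a horizon, $\psi=r_h^{-2}$. Differentiating Eq. (2.3) gives $2G\,dM=r_hF_\psi\,f_r(r_h)\,dr_h$, which is $dM=T\,dS_G$ at the Hawking temperature $T=f_r(r_h)/4\pi$. For $\beta=\Lambda=0$ we also recover the MHR scaling $M\propto r_h^m$.

On a planetary orbit of mean motion $n$, the measured solar field has $\psi\simeq2n^2$. The orbit therefore probes $F$ at the expansion rate $H\simeq\sqrt2\,n$. For Mars and Mercury this corresponds to $z\simeq3\times10^6$ and $7\times10^6$. Both lie inside the interval $a\ge10^{-10}$ over which the model is applied in Ref. [7]. At these values of $H$, the $\Lambda$ term in Eq. (2.3) has relative size of order $10^{-22}$ or less, and we omit it in the orbit analysis.

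## 3 Observational Data and Methodology

### 3.1 Perihelion data

Planetary ephemerides provide supplementary precessions $\dot\varpi$, measured relative to a general-relativistic model of the Solar System. Table 1 lists the EPM2011 values [14]. For our bounds we use the absolute central value plus two standard errors:

$$
|\dot\varpi_{\rm Mars}|\le0.094\ {\rm mas/cy},\qquad |\dot\varpi_{\rm Merc}|\le8.0\ {\rm mas/cy}. \tag{3.1}
$$

These envelopes hold whether or not one subtracts the solar Lense–Thirring precession, which is about $-0.03$ and $-2.0$ mas/cy, respectively. As a cross-check we use the separately constructed INPOP10a ephemeris, whose allowed interval for Mars is $-0.04\pm0.15$ mas/cy [15].

**Table 1.** Supplementary precessions from Table 4 of Ref. [14], and the equivalent entropy exponent $\Delta_P$ defined in Eq. (3.6).

| Planet | $e$ | $n$ (mas/cy) | $\dot\varpi$ (mas/cy) | $\Delta_P$ |
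|---|---|---|---|---|
| Mercury | 0.206 | $5.381\times10^{11}$ | $-2.0\pm3.0$ | $(-4.9\pm7.4)\times10^{-12}$ |
| Venus | 0.007 | $2.107\times10^{11}$ | $2.6\pm1.6$ | $(1.6\pm1.0)\times10^{-11}$ |
| Earth | 0.017 | $1.296\times10^{11}$ | $0.19\pm0.19$ | $(2.0\pm2.0)\times10^{-12}$ |
| Mars | 0.093 | $6.891\times10^{10}$ | $-0.020\pm0.037$ | $(-3.9\pm7.1)\times10^{-13}$ |
| Jupiter | 0.048 | $1.093\times10^{10}$ | $58.7\pm28.3$ | $(7.2\pm3.5)\times10^{-9}$ |
| Saturn | 0.054 | $4.40\times10^{9}$ | $-0.32\pm0.47$ | $(-1.0\pm1.4)\times10^{-10}$ |

As is standard in perihelion tests, we treat each planet as a test body and take the non-spherical forces to be those modelled in the ephemeris. For Mercury and Mars, these forces contribute less than $3\times10^{-5}n$ to the precession. A relative change in them comparable to the change in the solar force is therefore negligible.

### 3.2 From the entropy to the force law

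From now on $H=\sqrt{\psi(r)}$ in the solar field, and a prime denotes $d/dx$ with $x=\ln(\ell H)$. Define the local entropy exponent

$$
D=-(\ln W)'.
$$

It equals $\Delta=m-1$ in Case I. The condition $F_\psi>0$ is equivalent to $D<2$.

Put $u=1/r$ and $f=1-2U$, so that $U=H^2/(2u^2)$. The relation $H^2W=2GMu^3$ gives

$$
\frac{dx}{d\ln u}=\frac{3}{2-D},\qquad p\equiv\frac{d\ln U}{d\ln u}=\frac{2(1+D)}{2-D}. \tag{3.2}
$$

The attraction $u^2U_u$ scales locally as $r^{-2-q}$, where $q=d\ln U_u/d\ln u$. Since $U_u=pU/u$, we have $q=p-1+d\ln p/d\ln u$. Explicitly,

$$
q=\frac{3D}{2-D}+\frac{9D'}{(1+D)(2-D)^2}. \tag{3.3}
$$

This relation is exact and holds for any entropy. The coupling $\gamma$ does not appear, because it only rescales the fitted solar mass.

### 3.3 From the force law to the perihelion advance

The relativistic precession of Mars is more than $10^4$ times the uncertainty in Table 1, so we control its subtraction with an exact identity. A geodesic of specific angular momentum $L$ satisfies

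$$
\frac{d^2u}{d\phi^2}+u=(L^{-2}+u^2)U_u+2uU .
$$

Differentiating, we find that $w=du/d\phi$ obeys

$$
\frac{d^2w}{d\phi^2}+w=[\lambda q+(2+4p)U]\,w,\qquad \lambda=(L^{-2}+u^2)\frac{U_u}{u}>0 .
$$

Let $\phi$ run from $0$ at aphelion to $\Theta$ at perihelion. Then $w$ is positive in between and vanishes at both ends. Multiplying by $\sin(\pi\phi/\Theta)$ and integrating by parts twice gives

$$
1-\frac{\pi^2}{\Theta^2}=\langle\lambda\rangle\,q_P+\langle(2+4p)U\rangle. \tag{3.4}
$$

The averages use the positive weight $w\sin(\pi\phi/\Theta)$. By the mean value theorem, $q_P$ is the value of $q$ at some point of the orbit of planet $P$. We use Eq. (3.4) in two ways.

**A coarse bound.** For Mercury and Mars, the observed left side is below $2\times10^{-7}$, and the squared circular speed $uU_u$ is below $3.3\times10^{-8}$. All models considered below have $D>-1/2$. Thus $p>2/5$ and $(2+4p)U<9uU_u<3\times10^{-7}$. The observed orbits are nearly Keplerian, so $\langle\lambda\rangle\simeq1$, and

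$$
|q_{\rm Mars}|,\ |q_{\rm Merc}|<10^{-6}. \tag{3.5}
$$

**The precise relation.** Suppose that $|D|,|q|\le\eta\ll1$ along the whole orbit. Subtract from Eq. (3.4) the same identity for the Schwarzschild orbit with equal apsides and period. The last average is of order $10^{-7}$, so it cancels up to $O(10^{-7}\eta)$. The left side becomes $2\dot\varpi/n$, while

$$
\langle\lambda\rangle=\frac2\pi\int_0^\pi\frac{\sin^2\phi\,d\phi}{1-e\cos\phi}=\frac{2}{1+\sqrt{1-e^2}} .
$$

Both hold up to relative corrections $O(\eta+10^{-7})$. To that relative accuracy,

$$
\frac23q_P=\Delta_P+O(10^{-7}\eta),\qquad \Delta_P\equiv\frac23\left(1+\sqrt{1-e^2}\right)\frac{\dot\varpi}{n}. \tag{3.6}
$$

Rounded upward, the envelopes (3.1) become

$$
|\Delta_{\rm Mars}|<1.83\times10^{-12},\qquad |\Delta_{\rm Merc}|<1.97\times10^{-11}. \tag{3.7}
$$

## 4 Results and Discussion

Table 2 summarizes the results for the seven extensions of $\Lambda$CDM studied in Ref. [8]. The derivations cover the full prior range $1/2<m<5/2$ used there and do not rely on the cosmological fits.

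**Table 2.** Constraints of Ref. [8] (68%, CMB+DESI+Pantheon+ and SH0ES) and the bounds derived here under (G1) or (G2). The last column uses the envelopes (3.1), except for BH-II, which is treated in Sec. 4.3.

| Scenario | Free parameters | Ref. [8] | This work |
|---|---|---|---|
| BH-II | $\gamma$ | $\gamma=0.965\pm0.015$ | $\gamma$ only rescales Newton's constant |
| BTC-I | $m$ | $\Delta=(-2.1^{+1.3}_{-0.9})\times10^{-4}$ | $\lvert\Delta\rvert<2\times10^{-12}$ |
| BTC-II | $m,\gamma$ | $\Delta=(3.0^{+1.1}_{-0.9})\times10^{-3}$ | $\lvert\Delta\rvert<2\times10^{-12}$ |
| BH ENT-I | $\alpha$ | $f_B=(9.2^{+4.1}_{-5.1})\times10^{-3}$ | $f_B<1.6\times10^{-14}$ |
| BH ENT-II | $\alpha,\gamma$ | $f_B=(7.0^{+2.8}_{-5.2})\times10^{-3}$ | $f_B<1.6\times10^{-14}$ |
| BTC ENT-I | $m,\alpha$ | $\Delta=(0.2^{+1.5}_{-1.9})\times10^{-4}$, $f_B\simeq0.013$ | $\lvert\Delta\rvert<10^{-10}$, $f_B<2.2\times10^{-12}$ |
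| BTC ENT-II | $m,\alpha,\gamma$ | $\Delta=(2.1\pm1.2)\times10^{-3}$, $f_B<0.0098$ | $\lvert\Delta\rvert<10^{-10}$, $f_B<2.2\times10^{-12}$ |

### 4.1 Area-law extensions (Case I): the exponent $m$

For $\beta=0$, Eq. (3.3) gives the constant $q=3\Delta/(2-\Delta)$. By Eq. (3.5), both $q$ and $D$ are small everywhere. Equation (3.6) then gives $\Delta=\Delta_P$ for every planet. Mars alone yields

$$
\boxed{\,m-1=(-3.9\pm7.1)\times10^{-13},\qquad |m-1|<2\times10^{-12}\quad\text{for every }\gamma>0.\,} \tag{4.1}
$$

Equivalently, the Barrow exponent obeys $\Delta<2\times10^{-12}$, and the Tsallis–Cirto exponent obeys $|\delta-1|<10^{-12}$. Since $\gamma$ drops out, these limits apply whether the entropy is normalized at the Planck scale or at the Hubble scale.

The INPOP10a interval gives $|m-1|<4\times10^{-12}$. The Earth alone gives $6\times10^{-12}$, and Mercury alone gives $2\times10^{-11}$. The improvement therefore does not depend on one planet or one ephemeris.

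For comparison, the central values of BTC-I and BTC-II in Table 2 would add about $-3^\circ$ and $+43^\circ$ per century to the precession of Mars.

### 4.2 Entanglement corrections (Case II): the amplitude $f_B$

For $\beta=1$, the two terms of the entropy can cancel in the precession of one planet. We show that a second planet limits this cancellation. For every $\gamma>0$ and $10^{-5}\le\epsilon<m$,

$$
\boxed{\,\alpha>2.185,\qquad -8.1\times10^{-11}<m-1<2\times10^{-12},\qquad f_B<2.2\times10^{-12}.\,} \tag{4.2}
$$

This covers the entanglement range $2<\alpha<m+2$ of Ref. [7], apart from $\epsilon<10^{-5}$. In that sliver $(\ell H)^\epsilon>0.998$, whereas Eq. (1.1) is derived for $(\ell H)^\epsilon\ll1$.

**Step 1: the force exponent is monotonic.** We have $0<b<1$ and $b'=\epsilon b$. Setting $y=\epsilon b/(1-b)>0$, we obtain

$$
D=\Delta+y,\qquad y'=y(y+\epsilon),\qquad q=\frac{3D}{2-D}+Z,\qquad Z=\frac{9y(y+\epsilon)}{(1+D)(2-D)^2}. \tag{4.3}
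$$

Thus $y$ is increasing and convex in $x$, with $D>-1/2$ and $Z>0$. Moreover,

$$
\frac{d\ln Z}{dy}=\frac1y+\frac1{y+\epsilon}+\frac{3D}{(1+D)(2-D)}>0 .
$$

This is clear for $D\ge0$. For $D<0$ we have $y<1/2$, so the first term exceeds $2$ while the last exceeds $-6/5$. Both terms of $q$ therefore increase toward the Sun.

Let the subscript 1 denote the perihelion of Mars (1.381 au), and 2 the aphelion of Mercury (0.467 au). Monotonicity gives

$$
q_{\rm Mars}\le q_1<q_2\le q_{\rm Merc},\qquad 
\frac{6\,(y_2-y_1)}{(2-D_1)(2-D_2)}\le q_{\rm Merc}-q_{\rm Mars}. \tag{4.4}
$$

**Step 2: the deviation is small on both orbits.** Let $\tau=\max(|q_{\rm Mars}|,|q_{\rm Merc}|)$, which is below $10^{-6}$ by Eq. (3.5). Since $Z>0$, we have $-1/2<D_1<D_2<\tau$. Equations (4.4) and (3.2) give

$$
y_2-y_1\le\frac{25}{12}\tau,\qquad x_2-x_1\ge\frac65\ln\frac{r_1}{r_2}>1.3 .
$$

By convexity, $y_1'\le1.7\tau$. Because $(1+D_1)(2-D_1)^2\ge25/8$, it follows that $Z_1\le5\tau$, and hence $|D_1|\le5\tau$. Also $y_1\le\sqrt{y_1'}$, so $|\Delta|<2\times10^{-3}$ and $\epsilon<1.002$.

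We now continue from point 1 using $(\ln y')'=2y+\epsilon$. As long as $y$ and $|D|$ stay below $10^{-2}$, both orbits lie within $|x-x_1|<2.3$, and $y'$ grows by a factor less than 11. This gives

$$
y'\le19\tau,\qquad y\le\sqrt{19\tau},\qquad |D|\le50\tau,\qquad |q|\le120\tau .
$$

These bounds keep $y$ and $|D|$ below $10^{-2}$, so they hold on both orbits. We may therefore take $\eta=120\tau$ in Eq. (3.6). Its error terms are at most of order $10^{-4}\tau$, which the rounding in Eq. (3.7) covers.

**Step 3: the bound on $\alpha$.** With $D$ small, Eq. (3.2) gives $x_2-x_1>1.62$. Since $y'\ge\epsilon y$, Eqs. (4.4) and (3.7) imply

$$
y_1\,[\exp(1.62\,\epsilon)-1]\le y_2-y_1<2.16\times10^{-11}. \tag{4.5}
$$

At point 1 we have $H_1=1.734\times10^{-7}\,{\rm s}^{-1}$, so $\ln(\ell H_1)>-115.2$. If $\epsilon\le0.185$, the prefactor of $b$ in Eq. (2.2) exceeds $0.74$. Using $y_1\ge\epsilon b_1$, the left side of Eq. (4.5) is then at least

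$$
g(\epsilon)=0.74\,\epsilon\,\exp(-115.2\,\epsilon)\,[\exp(1.62\,\epsilon)-1].
$$

Each factor is log-concave, so the minimum of $g$ on $[10^{-5},0.185]$ is at an endpoint. The endpoint values are $1.2\times10^{-10}$ and $2.66\times10^{-11}$. Both violate Eq. (4.5), so $\epsilon>0.185$.

**Step 4: the bounds on $m$ and $f_B$.** Equation (4.5) now gives $y_1<10^{-10}$. Up to negligible quadratic terms, Eq. (4.3) becomes

$$
\tfrac23q=\Delta+y\left(1+\tfrac32\epsilon\right). \tag{4.6}
$$

Since $y>0$, Mars gives $\Delta<1.83\times10^{-12}$.

The ratio $(1+\frac32\epsilon)/[\exp(1.62\epsilon)-1]$ is the product of the positive decreasing functions $\epsilon^{-1}+\frac32$ and $\epsilon/[\exp(1.62\epsilon)-1]$. It equals $3.66$ at $\epsilon=0.185$. Evaluating Eq. (4.6) at point 1, and using Eq. (4.5) with $q_1\ge q_{\rm Mars}$, we find

$$
\Delta>-1.83\times10^{-12}-3.66\times2.16\times10^{-11}>-8.1\times10^{-11}.
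$$

For any $H_0\le100\ {\rm km\,s^{-1}\,Mpc^{-1}}$ we have $\ln(\ell H_0)<-139.89$. Therefore

$$
f_B=\frac{m-\epsilon}{3-m+\epsilon}\,(\ell H_0)^\epsilon<0.374\,\exp(-139.89\times0.185)<2.2\times10^{-12}.
$$

This establishes Eq. (4.2).

**The sub-case $m=1$.** No cancellation is possible here. At the aphelion of Mars, $\ln(\ell H)>-115.5$, so Eq. (4.6) requires

$$
\epsilon\left(1+\tfrac32\epsilon\right)\frac{2(1-\epsilon)}{2+\epsilon}\,\exp(-115.5\,\epsilon)<1.83\times10^{-12}.
$$

The left side decreases on $[0.185,0.22]$ and is $1.89\times10^{-12}$ at $\epsilon=0.22$. Hence

$$
\alpha>2.22,\qquad f_B<1.6\times10^{-14}. \tag{4.7}
$$

The values $\alpha\simeq2.02$–$2.04$ found in Ref. [8] are excluded in all four entanglement scenarios.

### 4.3 The coupling $\gamma$ and the Hubble tension

The coupling is not constrained by precession, but it enters the measured Newton constant. From $U=GM/(rW)$, the attraction of a spherical source is $G_NM/r^2$, with

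$$
G_N=\frac{p\,G}{W}\bigg|_{H=H_{\rm lab}}. \tag{4.8}
$$

For ordinary densities, $H_{\rm lab}\lesssim4\times10^{-3}\,{\rm s}^{-1}$. We identify this monopole coupling with the laboratory constant. Writing $\rho_\Lambda=\Lambda/8\pi G$, Eq. (2.1) becomes

$$
H^2=\frac{8\pi G_N}{3}(\rho+\rho_\Lambda)\,\frac{W(H_{\rm lab})}{p(H_{\rm lab})\,W(H)}. \tag{4.9}
$$

The coupling $\gamma$ cancels exactly. If $G$ is assigned its laboratory value, as the radiation density used in Ref. [8] presupposes, then $\gamma=1$ to the accuracy of that value, about $2\times10^{-5}$.

Consider $H_0\le H\le1\,{\rm s}^{-1}$, a range that reaches back to neutron freeze-out and spans less than 42 in $x$. The weaker bound (4.2) gives

$$
42\,|\Delta|<3.5\times10^{-9},\qquad b<0.75\,\exp(-99.6\times0.185)<7.5\times10^{-9},\qquad |p(H_{\rm lab})-1|<10^{-9}.
$$

The last factor of Eq. (4.9) thus differs from unity by less than $1.3\times10^{-8}$. At equal physical densities, all seven extensions satisfy

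$$
\boxed{\ \left|\frac{H(z)}{H_{\Lambda{\rm CDM}}(z)}-1\right|<10^{-8}\ } \tag{4.10}
$$

from nucleosynthesis to the present.

The larger Hubble constants found in Ref. [8] come from an expansion that is faster by $1.3$–$1.8\%$ at recombination. This exceeds Eq. (4.10) by six orders of magnitude. Every scenario therefore returns to the $\Lambda$CDM result of that analysis, $h=0.688\pm0.003$, with its $3.9\sigma$ tension.

### 4.4 Impact on the growth of structure

Reference [8] leaves open whether growth is close to $\Lambda$CDM or suppressed. Under (G2), this can be decided for spherical dust perturbations of any profile.

Equation (2.7) shows that each dust shell conserves $\mathcal M$. The $01$ component of Eq. (2.6) shows that it also conserves $\nabla_1r$. Label the shells by $s$, with $\mathcal M=4\pi\rho_{m0}s^3/3$, and write $r=s\,\tilde a(t,s)$. Then

$$
\dot{\tilde a}^2+k(s)=\tilde a^2H^2(\tilde a),
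$$

where $k=[1-(\nabla_1r)^2]/s^2$ and $H(a)$ is the flat background with dust and $\Lambda$. Linearizing $t=\int d\tilde a\,(\tilde a^2H^2-k)^{-1/2}$ in $k$ at fixed $t$ gives the mean density contrast

$$
\bar\delta_m=-3\,\frac{\tilde a-a}{a}=\frac32\,k\,H(a)\int_{a_i}^{a}\frac{d\hat a}{[\hat aH(\hat a)]^3}, \tag{4.11}
$$

up to a decaying mode proportional to $H$. This is Heath's growth integral [16], evaluated on the modified background (see also Ref. [9]). By Eq. (4.10), it differs from the $\Lambda$CDM expression by less than one part in $10^7$. There is no observable suppression of late-time growth.

### 4.5 Comparison with previous studies

Other cosmological probes of the exponent reach $\Delta\lesssim1.4\times10^{-4}$ from nucleosynthesis [17], $1-\delta<10^{-5}$ from the dark-matter relic density [18], and $\Delta\lesssim10^{-4}$ from inflation [19]. A recent inflationary analysis of the MHR finds $0.96\lesssim m\lesssim1.04$ [20]. Equation (4.1) is seven orders of magnitude below the strongest of these. It is two-sided and does not depend on the normalization of the entropy.

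Testing a force exponent with perihelia is a classical method [21]. Mercury has also been used to constrain volume and length corrections in entropic-force gravity [22]. In our analysis, the force law follows from the same Friedmann equation that is fitted to cosmological data.

Ong [23] has stressed that a horizon entropy alone does not fix the geometry away from the horizon, and has asked which $G$ is measured in the laboratory. Under (G1) or (G2), Eqs. (2.3) and (4.8) settle both points. The different continuation $f=1-(r_h/r)^m$, proposed in Ref. [24], has $q=m-1$. For that metric, Sec. 3.3 gives the similar limit $|m-1|<3\times10^{-12}$.

The MHR entropy has also been realized in scalar–tensor and $f(\mathcal R)$ gravity [25]. Power-law $f(\mathcal R)$ theories have their own perihelion bounds, which are numerically stronger than ours [26]. Those theories have an extra degree of freedom and a different Friedmann equation, so their bounds do not apply to Eq. (2.1).

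### 4.6 Scope of the bounds

No planetary bound follows from Eq. (2.1) alone. To see this, consider a cuscuton-type theory [27] with gravitational Lagrangian $[\mathcal R+J(K)]/16\pi G$, where $K$ is the mean curvature of a preferred foliation. Varying the lapse in a flat universe, where $K=3H$, gives

$$
6H^2+J-KJ_K=16\pi G\rho .
$$

This is Eq. (2.1) if $J$ solves the linear equation $J-KJ_K=6[F(K^2/9)-K^2/9]-2\Lambda$.

When $K$ is constant in spacetime, the variation of $\sqrt{-g}\,J$ is $(J-KJ_K)\,\delta\sqrt{-g}$ plus a total derivative. The field equations then reduce to Einstein's with a cosmological constant. Let $F(H_\Lambda^2)=\Lambda/3$. Schwarzschild–de Sitter space, in its McVittie slicing with $K=3H_\Lambda$, is then an exact solution for every $m$ and has no anomalous precession. For theories of this kind, the cosmological limits of Ref. [8] remain the relevant ones.

Our numerical limits also rely on published supplementary precessions. A dedicated ephemeris fit would include correlations with the other fitted parameters and could shift them. It would also include the change in Kepler's third law, although at the limit (4.1) this displaces Mars by only about $0.1$ m.

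## 5 Conclusions

We have tested MHR cosmology against planetary motion, assuming either a Birkhoff property or second-order metric dynamics in spherical symmetry.

*Entropy exponent.* For power-law entropies, $|m-1|<2\times10^{-12}$ for every $\gamma$. The previous limits were $10^{-4}$ at fixed coupling and $10^{-3}$ at free coupling. The $m$–$\gamma$ degeneracy is removed.

*Entanglement correction.* With all parameters free, $|m-1|<10^{-10}$, $\alpha>2.185$ and $f_B<2.2\times10^{-12}$. For $m=1$, the amplitude is below $1.6\times10^{-14}$. The amplitude bounds improve by at least nine orders of magnitude.

*Hubble tension.* The expansion rate agrees with $\Lambda$CDM to $10^{-8}$ from nucleosynthesis onward, so no MHR scenario in this class reduces the tension.

*Outlook.* An MHR model with observable cosmological effects must violate both (G1) and (G2), for example through a preferred foliation. Its perturbations would then depend on that additional structure as well as on the horizon entropy.
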